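\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\E{{\bf E}}
\def\tr{\operatorname{tr}}
\def\Op{\operatorname{Op}}
\def\Err{\operatorname{Err}}
\def\Cr{\operatorname{Cr}}
\def\HS{{\rm HS}}
\def\cE{{\cal E}}\def\cR{{\cal R}}\def\cW{{\cal W}}\def\cX{{\cal X}}
\def\cD{{\cal D}}\def\cF{{\cal F}}\def\cI{{\cal I}}\def\cJ{{\cal J}}
\def\bm{{\bf m}}\def\bD{{\bf D}}\def\bC{{\bf C}}
\def\sA{{\sf A}}\def\sB{{\sf B}}\def\sL{{\sf L}}\def\sH{{\sf H}}\def\slack{{\sf s}}
\def\kb{\kappa_{\rm b}}\def\ve{\varepsilon}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{Second-order efficient adaptive estimation\\ of the drift of an ergodic diffusion}
\author{Claude}
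\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adaptive minimax quadratic risk for the drift of a scalar ergodic diffusion over Sobolev ellipsoids is found up to $o(1/T)$. We identify the coefficient of the term $1/T$ that follows Pinsker's, and construct a sequential procedure attaining it when the smoothness and the radius are unknown. The exact price of adaptation is obtained in closed form.
\end{abstract}

\section{Introduction}

We estimate the drift $S$, in the norm of $L_2[a,b]$, from one path of the ergodic diffusion
\begin{equation}\label{model}
dy_t=S(y_t)\,dt+dw_t,\qquad 0\le t\le T,\qquad y_0=y,
\end{equation}
driven by a standard Wiener process $w$.

For a drift with $k$ derivatives the minimax risk has order $T^{-2k/(2k+1)}$, with a constant of the type discovered by Pinsker \cite{Pi}. For a local risk weighted by the squared invariant density, this constant was found by Dalalyan and Kutoyants \cite{DK} and attained adaptively by Dalalyan \cite{Da}. The closest work to ours is that of Galtchouk and Pergamenshchikov \cite[Theorems 2.1, 2.2]{GP}. They treat the global unweighted risk and show that an adaptive sequential procedure is minimax up to a factor $1+o(1)$. Their approach was later combined with shrinkage \cite{PPM} and carried over to discrete data \cite{GP2}. As far as we know, the published results on this minimax risk stop at the leading term.

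For Gaussian sequences, the remainder in Pinsker's theorem was studied by Belitser and Levit \cite{BL} and by Allard \cite{Al}. If $n$ coefficients are effectively estimated, \cite[Theorem 5]{Al} bounds the relative gap between the linear and nonlinear minimax risks on Sobolev ellipsoids by $O(\sqrt{\ln n/n})$. Bellec and Yang \cite{BY} show that tuning an ordered linear smoother costs at most a constant times the noise variance.

We determine the term of relative order $1/n\asymp T^{-1/(2k+1)}$ in the model \eqref{model}, with its exact constant, for adaptive estimators. At this order the best adaptive estimator is strictly worse than the best estimator that knows the radius. Moreover, Pinsker's filter has to be corrected near $a$ and $b$ unless the invariant density at the centre of the class takes the same value at these points.

Several ideas are borrowed. Second-order minimaxity goes back to Levit \cite{Le}. Stopping the observation at each point once a prescribed occupation time is reached is the sequential method of \cite{GP}. Its local time form and the completion by independent noise follow Dalalyan and Rei{\ss} \cite{DR}. We also use Mallows' unbiased risk criterion and the duality between linear filters and Gaussian priors \cite{Pi,JN}.

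Section 2 states the results and Section 3 describes the procedure. Sections 4 and 5 contain the upper and the lower bounds. Auxiliary statements are proved in the Appendix.

\section{Main results}

Let $d=b-a$, and let $\<\cdot,\cdot\>$ and $\|\cdot\|$ refer to the real space $L_2[a,b]$. The risk is $\cR(\hat S,S)=\E_S\|\hat S-S\|^2$. We write $f_j$ for the Fourier coefficients of $f$ in the basis $\phi_j(x)=d^{-1/2}e^{2\pi {\rm i}j(x-a)/d}$, $j\in\mathbb Z$, and put $\omega_j=2\pi|j|/d$, also for real $j$.

Fix $L\ge1$ and a known bounded Borel function $S_0$ on $[a,b]$. For an integer $k\ge1$ and $r>0$, let $W^k_r$ consist of the Borel drifts $S$ for which $f=(S-S_0)|_{[a,b]}$ satisfies
$$
\sum_j\varpi_j|f_j|^2\le r,\qquad \varpi_j=\sum_{i=0}^k\omega_j^{2i},
$$
and which, outside $[a,b]$, obey $|S(x)|\le L(1+|x|)$ and, if $|x|\ge L$, $S(x)\operatorname{sign}x\le-1/L$. The invariant density $q_S(x)\propto\exp(2\int_0^xS)$ is bounded above and below on compact sets, uniformly over the class. Put
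$$
J(S)=\int_a^b\frac{dx}{q_S(x)},\qquad
\gamma_{k,r}(S)=((2k+1)r)^{\frac1{2k+1}}\Big(\frac{kJ(S)}{\pi(k+1)}\Big)^{\frac{2k}{2k+1}},\qquad
\sigma_T^2(S)=\frac{J(S)}{dT}.
$$
We study the excess over Pinsker's bound,
$$
\cE_T(\hat S;k,r)=\sup_{S\in W^k_r}\frac{\cR(\hat S,S)-\gamma_{k,r}(S)\,T^{-2k/(2k+1)}}{\sigma_T^2(S)} .
$$
Efficiency in the sense of \cite{GP} means that $\cE_T=o(T^{1/(2k+1)})$.

Three constants, depending on $k$ and $S_0$, enter the answer. Let $p(x)\propto\exp(-2\int_a^xS_0)$ have mean one on $[a,b]$, and set
$$
\alpha(u)=|u|^k,\quad \beta=\min(1,\alpha),\quad \lambda=1-\beta,\quad
m(x,u)=p(x)\beta(u),\quad D=2m(1-\lambda^2).
$$
Integrals over $\Omega=[a,b]\times(0,1)$ are taken with respect to $dx\,du/d$. Then $\nu(g)=(k+1)\int_\Omega gm$ defines a probability measure. With $\theta_t=t^2/(t^2+m^2)$, put
\begin{align}
\kappa_+&=-\nu(D)-\frac4\pi\int_0^\infty\ln\nu(\theta_t)\,dt,\label{kp}\\
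\kappa_-&=\frac{\nu(D^2+4m^2)}{\nu(D)}+\frac4\pi\int_0^\infty
\ln\frac{\nu(D\theta_t)^2+\nu(1-\theta_t)\,\nu(D^2\theta_t)}{\nu(D)^2}\,dt.\label{km}
\end{align}
Both numbers are strictly positive (Appendix A.3).

Functions of $x$ act on $L_2[a,b]$ by multiplication. A function $\psi(u)$ defines, for real $N>0$, the Fourier multiplier $\psi_N:\phi_j\mapsto\psi(j/N)\phi_j$. Thus $\lambda_N$ is Pinsker's filter. The third constant is
\begin{equation}\label{kb}
\kb=\lim_{N\to\infty}\Big(\tr\lambda_N^2-\inf_F\,\tr(FpF^*)\Big),
\end{equation}
where $F$ runs over the Hilbert--Schmidt operators with $\|f-Ff\|\le\|\alpha_Nf\|$ for all trigonometric polynomials $f$. By Proposition \ref{P2}, this limit exists, is nonnegative, and vanishes if and only if $\int_a^bS_0=0$.

\begin{theorem}\label{T1}
There is an estimator $\hat S_*$, not depending on $k$, $r$ or $L$, such that for every $k\ge1$ and all $0<r_1\le r_2$,
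$$
\limsup_{T\to\infty}\ \sup_{r_1\le r\le r_2}\cE_T(\hat S_*;k,r)\le\kappa_+-\kb .
$$
\end{theorem}

No estimator does better, even if it knows $k$ and knows $r$ to any fixed accuracy.

\begin{theorem}\label{T2}
For every $k\ge1$ and all $0<r_1<r_2$,
$$
\liminf_{T\to\infty}\ \inf_{\hat S}\ \sup_{r_1\le r\le r_2}\cE_T(\hat S;k,r)\ge\kappa_+-\kb .
$$
\end{theorem}

The same proofs give the value for a known radius.

\begin{theorem}\label{T3}
For every $k\ge1$ and $r>0$, $\ \lim_{T\to\infty}\inf_{\hat S}\cE_T(\hat S;k,r)=-\kappa_--\kb$.
\end{theorem}

So adaptation costs exactly $\kappa_++\kappa_-$ units $\sigma_T^2(S)$, and the whole cost is due to the radius. In the normalization of \cite{GP}, there are $c,C>0$ such that for large $T$
$$
1-CT^{-\frac1{2k+1}}\le\inf_{\hat S}\sup_{S\in W^k_r}\frac{T^{\frac{2k}{2k+1}}\cR(\hat S,S)}{\gamma_{k,r}(S)}\le1-cT^{-\frac1{2k+1}},
$$
and for $\hat S_*$ the supremum is at most $1+CT^{-1/(2k+1)}$. For example, if $k=1$ and $S_0=0$, the adaptive constant is $-\frac65-\frac4\pi\int_0^\infty\ln\big(t^2\ln(1+t^{-2})\big)dt$.

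\begin{remark}
In \cite{GP} the drift is in addition Lipschitz on $\mathbb R$. Our upper bounds apply to that smaller class. Our lower bounds are proved for the class above, in which nothing links the values of $S$ inside and outside $[a,b]$. They hold even if $S$ is known outside $[a,b]$.
\end{remark}

We say that an event holds \emph{w.o.p.} if its complement has probability $O(T^{-P})$ for every $P$, uniformly over the drifts considered. We write $\bar F=I-F$ for an operator $F$.

Let $N_k(r,\sigma^2)$ be the solution $N$ of
\begin{equation}\label{band}
\mu^2r=n\sigma^2\int_0^1\beta\lambda,\qquad\text{where }\ \mu=\omega_N^{-k},\quad n=2N .
\end{equation}
Here $\int_0^1\beta\lambda=k/((k+1)(2k+1))$ and $\int_0^1\lambda^2=2k\int_0^1\beta\lambda$. For $\sigma^2=\sigma_T^2(S)$, direct calculation and the trapezoidal rule give
\begin{equation}\label{pins}
\gamma_{k,r}(S)T^{-\frac{2k}{2k+1}}=\sigma^2R^*,\quad R^*=\frac{nk}{k+1},\qquad
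\tr\lambda_N^2=n\int_0^1\lambda^2+O(1/N).
\end{equation}

\section{Adaptive procedure}

We first pass to a regression model. The relative loss of information must be $o(T^{-1/3})$, so we use many stages. Let $\ell_t(x)$ be the jointly continuous occupation density of $y$. Let $t_i=2^it_0$ with $\sqrt T\le t_0<2\sqrt T$ and $t_{i_*}=T$. For $t_i<t\le t_{i+1}$ and $x\in[a,b]$ put
$$
\sH_i(x)=\max\{1,(1-T^{1/20}t_i^{-1/2})\ell_{t_i}(x)\},\qquad
\Psi_t(x)=\frac{t_i\,{\bf 1}\{\ell_t(x)-\ell_{t_i}(x)<\sH_i(x)\}}{(T-t_0)\sH_i(x)},
$$
and let $\Psi_t=0$ outside $[a,b]$. Define a linear functional $Y$ and a function $V$ by
$$
\<Y,g\>=\int_{t_0}^Tg(y_t)\Psi_t(y_t)\,(dy_t-S_0(y_t)dt),\qquad
V(x)=\sum_{i<i_*}\frac{t_i^2}{(T-t_0)^2\sH_i(x)} .
$$
Let $\bar V$ be the mean of $V$ on $[a,b]$. Note that $\tr(\psi_NV)=\bar V\tr\psi_N$.

\begin{proposition}\label{P1}
Let $\sigma=\sigma_T(S)$, $p_S=d/(J(S)q_S)$ and $f=S-S_0$. There is a pair, equal to $(Y,V)$ w.o.p.\ and denoted in the same way, for which the following holds uniformly in $S\in W^k_{r_2}$. For every $P$, the $L^P$ norm of $\sup|V/\sigma^2-p_S|$ is $O(T^{-9/20})$. With $\xi=Y-f$, a nonrandom $v\in L_2[a,b]$ and a nonrandom finite rank operator $Q$ with symmetric part $Q^{\rm s}$, the variable
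$$
\cW(v,Q)=\<v,\xi\>+\<Q\xi,\xi\>-\tr(QV)
$$
is centred, $\|\cW\|_{L^P}\le C_P(\sigma\|v\|+\sigma^2\|Q\|_\HS)$, and
$$
\E_S\cW^2=\sigma^2\<v,p_Sv\>+2\sigma^4\tr(Q^{\rm s}p_SQ^{\rm s}p_S)+o(\sigma^2\|v\|^2+\sigma^4\|Q\|_\HS^2).
$$
\end{proposition}

Next we correct Pinsker's filter at the end points. Call $\psi\in C_c^\infty(\mathbb R\setminus\{0,\pm1\})$ a \emph{profile} if $\psi(-u)=\overline{\psi(u)}$, and put $\psi^N=N^{-1/2}\sum_j\psi(j/N)\phi_j$.

\begin{proposition}\label{P2}
The limit \eqref{kb} exists in $[0,\infty)$, depends only on $k,p(a),p(b)$, and is zero if and only if $p(a)=p(b)$. For every $\ve>0$ there are finitely many profiles such that $F_N=\lambda_N+\sum_i\<\cdot,\psi_i^N\>\tilde\psi_i^N$ satisfies
\begin{equation}\label{var}
\lim_{N\to\infty}\big(\tr(F_NpF_N^*)-\tr\lambda_N^2\big)\le-\kb+\ve
\end{equation}
and, for each $\rho>0$, some $c>0$, all large $N$ and all $f$,
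\begin{equation}\label{bias}
\|\bar F_Nf\|^2\le\|\alpha_Nf\|^2-c\sum_{|j|>(1+\rho)N}|j/N|^{2k}|f_j|^2 .
\end{equation}
\end{proposition}

The nonlinear correction is built from \emph{symbols}. These are finite sums $g(x,u)=\sum\vartheta_i(x)\psi_i(|u|)$, where the $\vartheta_i$ are real trigonometric polynomials and $\psi_i\in C_c^\infty(0,1)$. We put $\Op_N(g)=\sum\vartheta_i\,(\psi_i(|\cdot|))_N$ and $[g,g']=\int_\Omega gg'p/\beta$.

\begin{proposition}\label{P3}
Let $\ve>0$ and $g_0=\sqrt{k+1}\,\beta$, and choose a sign $\pm$. There are symbols $g_1,\dots,g_M$ and a matrix $H=(H_{il})_{0\le i,l\le M}$ such that $g_0,\dots,g_M$ are orthonormal for $[\cdot,\cdot]$,
\begin{equation}\label{neg}
|Hz|^2-2\<Hz,z\>\le-c|z|^2\quad\text{whenever }z_0=0,
\end{equation}
with some $c>0$, and, for the matrices $\bm=([g_i,mg_l])$ and $\bD=([g_i,Dg_l])$,
$$
\cF(H):=\tr(H\bD H^*)+2\tr(H(2\bm-\bD))\le\pm\kappa_\pm+\ve .
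$$
For the sign $+$, one also has $He_0=e_0$, where $e_0=(1,0,\dots,0)^*$.
\end{proposition}

Fix $k_*\ge1$ and $\ve,\rho\in(0,1)$, and choose these objects for each $k\le k_*$. When $k$ varies we write $\lambda_{k,N}$. Fix a smooth $\chi$ with ${\bf 1}_{[0,1+\rho]}\le\chi\le{\bf 1}_{[0,1+2\rho]}$ on $[0,\infty)$. Fix also a countable subset of $C_c^\infty(0,1)$ such that each function of this space is a uniform limit of its elements with a common compact support. Let $g^{(1)}=0,g^{(2)},\dots$ list the symbols formed from this subset and trigonometric polynomials with rational coefficients. Put
$$
\Cr(F)=\|FY\|^2-2\<FY,Y\>+2\tr(FV).
$$
The procedure has four steps.
\begin{enumerate}
\item Let $(\bar k,\bar N)$ minimize $\Cr(\lambda_{k,N})$ over $k\le k_*$ and integers $1\le N\le T^{2/5}$. Let $\check F$ minimize $\Cr$ over the filters $\lambda_{k,N}+\Op_N(g^{(i)})$ with $k,N$ in the same ranges, $i\le\ln T$ and $\|\Op_N(g^{(i)})\|\le1$.
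\item From now on use $k=\bar k$. Put
$$
\hat r=\sum_j\chi(|j|/\bar N)\,\omega_j^{2k}(|Y_j|^2-\bar V),\qquad \hat N=N_k(\max(\hat r,1/T),\bar V).
$$
\item For $1\le i\le M$, with $G_i=\Op_{\hat N}(g_i)$, put
$$
\hat X_i=\frac{\<G_iY,\bar F_{\hat N}Y\>-\tr(G_iV)}{\bar V(2\hat N)^{1/2}},\qquad
\hat X_0=\hat c\,\ln\frac{\hat N}{N_k(r,\bar V)},\qquad \hat c=k\Big(\frac{2\hat N}{k+1}\Big)^{1/2}.
$$
Then put $\tau=(H-e_0e_0^*)\hat X$ and
$$
\tilde N=\hat Ne^{\tau_0/\hat c},\qquad
\tilde F=F_{\tilde N}+\sum_{i=1}^M\frac{\tau_i}{(2\tilde N)^{1/2}}\Op_{\tilde N}(g_i).
$$
\item Let $F_*=\tilde F$ if $\Cr(\tilde F)\le\Cr(\check F)+\bar V\bar N/\ln T$, and $F_*=\check F$ otherwise. The estimator $\hat S$ is $S_0$ plus the projection of $F_*Y$ onto the ball of radius $\ln T$.
\end{enumerate}
Here $\hat N$ and $\tilde N$ are replaced by the nearest integers in $[1,2\bar N]$, and the coefficients $\tau_i/(2\tilde N)^{1/2}$ by the nearest points of $T^{-1}\mathbb Z\cap[-1,1]$. For the sign $+$, the vector $\tau$ does not depend on $\hat X_0$, so the procedure does not use $r$.

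\section{Upper bound}
\subsection{Bounded smoothness}

\begin{theorem}\label{T4}
For either sign and every $k\le k_*$, the estimator of Section 3 satisfies
$$
\limsup_{T\to\infty}\sup_{r_1\le r\le r_2}\cE_T(\hat S;k,r)\le\cF(H)-\kb+\ve+C_H\rho ,
$$
where $C_H$ does not depend on $\rho,r_1,r_2,L$.
\end{theorem}

\begin{proof}
Take sequences $T\to\infty$, $r\in[r_1,r_2]$ and $S\in W^k_r$. It suffices to prove the bound along a subsequence. Let $N,n,\mu$ be given by \eqref{band} with $\sigma=\sigma_T(S)$; then $n\asymp T^{1/(2k+1)}$ and $nT^{-9/20}\to0$ polynomially. Divide $f,Y,\xi$ by $\sigma$, and $r,V$ by $\sigma^2$. Put $\Err(F)=\|FY-f\|^2$. We must compare the risk with $R^*$. Because of the final projection, it is enough to bound $\Err(F_*)$ w.o.p.\ by a variable that has the required mean and a polynomially bounded $L^2$ norm.

\medskip\noindent\emph{1. The selection steps.}
For a nonrandom filter $F$,
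\begin{align}
\Err(F)&=\|\bar Ff\|^2+\tr(FVF^*)+\cW(-2F^*\bar Ff,F^*F)\label{err}\\
&=\Cr(F)+c_0+2\cW(-\bar Ff,F),\qquad c_0=\|f\|^2+2\<f,\xi\>.\nonumber
\end{align}
Let $R(F)=\|\bar Ff\|^2+\tr(Fp_SF^*)$. The procedure involves polynomially many filters, all with $\|F\|\le C$ and $\|F\|_\HS\le CT^{1/5}$. By Proposition \ref{P1} and a union bound, w.o.p.\ all of them satisfy
\begin{equation}\label{dev}
|\Err(F)-R(F)|+|\Cr(F)+c_0-R(F)|\le n^{1/4}\sqrt{R(F)} .
\end{equation}
Since $R(\lambda_{\lfloor N\rfloor})\le R^*+O(1)$, we obtain w.o.p.
\begin{equation}\label{sel}
R(\lambda_{\bar k,\bar N})\le R^*+o(n),\qquad \bar N\le Cn,\qquad \Err(F_*)\le\min R(F)+o(n).
\end{equation}
The minimum is over the family that defines $\check F$.

For a symbol $g$ and $G=\Op_N(g)$, let $Z(g)=\<Gf,\beta_Nf\>-\tr(\lambda_NGp_S)$. As $\|Gf\|\le C\|\alpha_Nf\|\le C\sqrt n$,
$$
R(\lambda_N+tG)=R(\lambda_N)-2tZ(g)+O(t^2n).
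$$
Rounding $N$ changes the left side by $O(1)$. Suppose that $|Z(g^{(i)})|\ge cn$ along a subsequence, for some $i$. A small rational $t$ of the right sign then gives $\min R(F)\le R^*-c'n$. By \eqref{sel} the excess tends to $-\infty$, and we are done. Hence we may assume, using density, that
\begin{equation}\label{reg}
Z(g)=o(n)\quad\text{for every symbol }g .
\end{equation}

\medskip\noindent\emph{2. Consequences of \eqref{reg}.}
Taking $g=\beta\psi$ with $\psi\in C_c^\infty(0,1)$ gives $n^{-1}\mu^2\sum\psi(|j|/N)\omega_j^{2k}|f_j|^2\to\int_0^1\psi\beta\lambda$. By \eqref{band}, this exhausts the Sobolev constraint as $\psi\uparrow1$. Thus
\begin{equation}\label{tight}
\lim_{\eta\to0}\limsup_{T\to\infty}\frac{\mu^2}n\sum_{|j|/N\notin[\eta,1-\eta]}\varpi_j|f_j|^2=0,\qquad
\slack:=\mu^2\Big(r-\sum_{|j|\le(1+\rho/2)N}\omega_j^{2k}|f_j|^2\Big)=o(n).
\end{equation}
In the original units this gives $\|S-S_0\|\to0$, so $p_S\to p$ uniformly.

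Let $G,G'$ be sums of products of trigonometric polynomials and multipliers $\psi_N$, with $\psi$ even, bounded and continuous on $(0,1)$. Let $g,g'$ be the same sums of products of functions. Then
\begin{equation}\label{lln}
n^{-1}\<G\beta_Nf,\vartheta\,G'\beta_Nf\>\to\int_\Omega gg'\vartheta\,p\beta\lambda\qquad\text{for }\vartheta=1\text{ and }\vartheta=p .
\end{equation}
Indeed, by \eqref{tight} only frequencies in $[\eta N,(1-\eta)N]$ matter. There the multipliers can be approximated uniformly by smooth ones, which commute with trigonometric polynomials up to $O(1/N)$ in norm. This reduces the case $\vartheta=1$ to \eqref{reg} and Lemma \ref{Ltr}. For $\vartheta=p$, polarize and squeeze $p$ between two trigonometric polynomials that are close in $L_1$. The same proof allows bandwidths $N(1+o(1))$.

For every profile $\psi$ and all $N'=N(1+o(1))$,
\begin{equation}\label{noconc}
\<f,\psi^{N'}\>=o(\sqrt n).
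\end{equation}
To see this, take a trigonometric polynomial with $\vartheta(a)=1$. Then $\|(1-\vartheta)(\psi/\beta)^N\|\to0$, so $|\<f,\psi^{N'}\>|\le C\|\vartheta\beta_Nf\|+o(\sqrt n)$. Now use \eqref{lln} and let $\|\vartheta\|\to0$. Consequently, the bounded rank part of $F_{N'}$ and its derivative in $\ln N'$ contribute $o(\sqrt n)$ to the vectors and $O(1)$ to the Hilbert--Schmidt norms occurring below.

Suppose that $N'/N\to s\in[0,\infty)$, and let $\lambda'(u)=(1-(u/s)^{k'})_+$, with $\lambda'=0$ if $s=0$. By \eqref{lln},
$$
\liminf n^{-1}\big(R(\lambda_{k',N'})-R^*\big)\ge\int_0^\infty(\lambda'-\lambda)^2/\beta .
$$
So \eqref{sel} forces $\bar k=k$ and $\bar N/N\to1$ w.o.p. The margin in step 4 of the procedure is then of order $n/\ln T$. By \eqref{dev}, the filter $\check F$ is chosen only if its error is the smaller one. Thus $\Err(F_*)\le\Err(\tilde F)$ w.o.p.

\medskip\noindent\emph{3. Linearization.}
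A superscript $s$ indicates the bandwidth $Ne^s$, and is omitted when $s=0$. For $i\ge1$ let $G_i^s=\Op_{Ne^s}(g_i)$ and
$$
\cX_i(s)=\<G_i^sY,\bar F^sY\>-\tr(G_i^sV),\qquad \cX_i'(s)=\<G_i^sY,f-F^sY\>.
$$
Define
\begin{gather*}
\sqrt n\,z_i=\<G_if,\bar Ff\>-\tr(F^*G_ip_S),\\
\sqrt n\,W_i=\cW((\bar F^*G_i+G_i^*\bar F)f,\bar F^*G_i),\qquad
\sqrt n\,W_i'=\cW((G_i^*\bar F-F^*G_i)f,-F^*G_i).
\end{gather*}
Up to $o(1)$ in every $L^P$, we have $\cX_i(0)=\sqrt n(z_i+W_i)$ and $\cX'_i(0)=\sqrt n(z_i+W_i')$. For $i=0$ put $z_0=0$, $G_0=(g_0{\bf 1}_{|u|<1})_N$, $Q_0=\sqrt{k+1}\,(\alpha^2\chi(|\cdot|))_N$ and
$$
\sqrt n\,W_0=\cW(2Q_0f,Q_0),\qquad \sqrt n\,W_0'=\cW((\beta_N-\lambda_N)G_0f,-\lambda_NG_0).
$$
The vectors $W,W'$ are centred and bounded in every $L^P$. Proposition \ref{P1}, \eqref{lln} and Lemma \ref{Ltr} give
\begin{equation}\label{cov}
\begin{aligned}
\E W_iW_l&\to\int_\Omega g_ig_lp^2(4\beta\lambda+2\beta^2)+c_\rho{\bf 1}_{i=l=0}=\bD_{il}+c_\rho{\bf 1}_{i=l=0},\\
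\E W_iW_l'&\to\int_\Omega g_ig_lp^2(2(\beta-\lambda)\lambda-2\beta\lambda)=(\bD-2\bm)_{il},
\end{aligned}
\end{equation}
where $c_\rho=O(\rho)$ comes from the frequencies above $N$.

Put $\Upsilon=1+|z|+\slack/\sqrt n$, which is $o(\sqrt n)$ by part 2. Write $\zeta\simeq\zeta'$ if w.o.p.\ $|\zeta-\zeta'|$ is bounded by a variable whose $L^P$ norms are all $o(\Upsilon)+O(\slack/\sqrt n)$. Let $\bar N=Ne^{\bar s}$, $\hat N=Ne^{\hat s}$ and $\tilde N=Ne^{\tilde s}$. Part 2 and a union bound over integer bandwidths give, successively, $\hat r/r\to1$, $\hat s\to0$, $\hat X=o(\sqrt n)$ and $\tilde s\to0$ w.o.p. Hence the truncations in the procedure are inactive, and $|\bar s|,|\hat s|,|\tilde s|\le\delta_T$ w.o.p.\ for a nonrandom $\delta_T\to0$.

The signal part of $X_0=\sqrt{(k+1)/n}\,\mu^2(\hat r-r)$ is $O(\slack/\sqrt n)$. Its noise part is a function of $\bar s$ that equals $W_0$ at zero, and its derivative at each fixed point is bounded in $L^P$. Integrating over $[-\delta_T,\delta_T]$ gives $X_0\simeq W_0$. Since $N_k(r,\sigma^2)\propto(r/\sigma^2)^{1/(2k+1)}$, it follows from \eqref{band} that
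$$
\hat X_0\simeq c_n\hat s\simeq W_0,\qquad c_n=k\sqrt{n/(k+1)} .
$$

We shall use the following observation. Let $s_0=\Upsilon/\sqrt n$. Suppose that a random $s'$ satisfies $|s'|\le\delta_T$ and $\|s'\|_{L^P}=O(s_0)$, and that a process $\zeta$ satisfies $\sup_{|s|\le\delta_T}\|\zeta(s)\|_{L^P}=o(\sqrt n)$, both for all $P$. Then
\begin{equation}\label{tool}
\Big|\int_0^{s'}\zeta(s)\,ds\Big|\le\Big(1+\frac{s'^2}{s_0^2}\Big)\int_{-\delta_T}^{\delta_T}\frac{|\zeta(s)|\,ds}{1+s^2/s_0^2},
\end{equation}
and by H\"older's inequality the right side is $o(\Upsilon)$ in every $L^P$.

The derivatives in $s$ of $G_i^s$ and $\lambda_{Ne^s}$ correspond to the functions $-u\partial_ug_i$ and $k\beta{\bf 1}_{|u|<1}$. Therefore, in $L^P$ and uniformly in $|s|\le\delta_T$, the derivatives of $\cX_i$ and $\cX'_i$ both equal
$$
Z(-u\partial_ug_i)-kn[g_i,\beta]+o(n)=o(n),
$$
by \eqref{reg} and orthogonality. Apply \eqref{tool} first to $\hat s$ and then to $\tilde s$, each set to zero on the exceptional event. We get $\hat X\simeq z+W$, and then
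\begin{equation}\label{lin}
t:=(c_n\tilde s,\tau_1,\dots,\tau_M)^*\simeq H(z+W),\qquad n^{-1/2}\cX_i'(\tilde s)\simeq z_i+W_i'.
\end{equation}
Let $\cD(s)$ be the last term in \eqref{err} for $F=F^s$. By \eqref{tight} and \eqref{noconc}, its derivative is $-2c_nW_0'+o(\sqrt n)$ in $L^P$, uniformly in almost all $|s|\le\delta_T$. By \eqref{tool}, $\cD(\tilde s)\simeq\cD(0)-2t_0W_0'$.

\medskip\noindent\emph{4. The error of $\tilde F$.}
For $|s|\le\delta_T$, inequality \eqref{bias}, used with $\rho/4$, gives $\|\bar F^sf\|^2\le e^{-2ks}\mu^2r-c\,\slack$. By \eqref{var} and \eqref{pins}, w.o.p.
$$
\tr(F^sVF^{s*})\le ne^s\int_0^1\lambda^2-\kb+\ve+o(1).
$$
Moreover, $e^{-2ks}\mu^2r+ne^s\int_0^1\lambda^2=R^*+c_n^2s^2(1+o(1))$. Finally,
$$
\Err(\tilde F)=\Err(F^{\tilde s})-2\sum_{i\ge1}\frac{\tau_i\cX'_i(\tilde s)}{(2\tilde N)^{1/2}}
+\sum_{i,l\ge1}\frac{\tau_i\tau_l}{2\tilde N}\<G_i^{\tilde s}Y,G_l^{\tilde s}Y\>+o(1),
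$$
where $o(1)$ accounts for rounding. By \eqref{lln}, $n^{-1}\<G_i^{\tilde s}Y,G_l^{\tilde s}Y\>\to[g_i,g_l]$ w.o.p. Together with \eqref{lin}, these facts give w.o.p.
$$
\Err(\tilde F)\le R^*-\kb+\ve-c\,\slack+\cD(0)+|H(z+W)|^2-2\<H(z+W),z+W'\>+\zeta,
$$
where
$$
\|\zeta\|_{L^2}=o(\Upsilon^2)+O(\Upsilon\slack/\sqrt n)=o(1+|z|^2+\slack).
$$
We have $\E\cD(0)=0$. By \eqref{neg} and \eqref{cov}, the mean of the right side is at most
$$
R^*-\kb+\ve+\cF(H)+C_H\rho-c(\slack+|z|^2)+o(1+|z|^2+\slack).
$$
This proves the theorem.
\end{proof}

\subsection{Unknown smoothness}

With the sign $-$, Theorem \ref{T4} and Proposition \ref{P3} give the upper bound in Theorem \ref{T3}: choose first $\ve$ and then $\rho$ small.

With the sign $+$ and $k_*=i$, they give a procedure $\hat S^{(i)}$ and a time $T_i$ such that $\cE_T(\hat S^{(i)};k,r)\le\kappa_+-\kb+1/i$ for all $T\ge T_i$, $k\le i$, $1/i\le r\le i$ and $L\le i$. We may take $T_i\uparrow\infty$. The estimator $\hat S_*=\hat S^{(i)}$ for $T_i\le T<T_{i+1}$ satisfies Theorem \ref{T1}. \qed

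\section{Lower bound}

We prove Theorem \ref{T2} and the lower bound in Theorem \ref{T3} together. Fix $r$, lying in $(r_1,r_2)$ for Theorem \ref{T2}. Fix $S^\circ\in W^k_r$ equal to $S_0$ on $[a,b]$. Put
$$
\epsilon_T=T^{-1/(2k+1)}/\ln T,\qquad \sigma^2=\sigma_T^2(S^\circ)/(1+\epsilon_T),
$$
and define $N,n,\mu$ by \eqref{band}. Until part 4 we work in the Gaussian model $Y=f+\xi$, where $\xi$ has covariance operator $p$, and we measure $r$ in units of $\sigma^2$.

\medskip\noindent\emph{1. The least favourable Gaussian prior.}
Let $\eta_N=N^{-1+1/(2k+2)}$, and let $\sA$ be the multiplier with entries ${\sf a}_j=\max(\mu\varpi_j^{1/2},\eta_N)$. Then
\begin{equation}\label{cap}
\sum_{|j|\le N}\big|{\sf a}_j-|j/N|^k\big|=O(N^{-1}\ln N+N\eta_N^{1+1/k})=o(1).
\end{equation}
Let $\Phi$ be a covariance operator on the trigonometric polynomials of degree at most $N^2$. Under the prior ${\cal N}(0,\Phi)$, the posterior mean is $\hat f=FY$ and the posterior covariance is $\Sigma$, where
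$$
F=\Phi(\Phi+p)^{-1},\qquad \bar F=p(\Phi+p)^{-1},\qquad \Sigma=Fp=\Phi\bar F^* .
$$
These three operators have bounded norms. Choose $\Phi$ to maximize $\tr\Sigma-\tr(\sA^2\Phi)$; the maximum exists because $\sA\ge\eta_N$. The gradient of $\tr\Sigma$ is $\bar F^*\bar F$. Hence $\|\bar Ff\|\le\|\sA f\|$ for all polynomials of degree at most $N^2$, with equality on the range of $\Phi$.

It follows that the maximum equals $\tr(FpF^*)$. It also equals the infimum $v(\sA)$ of Lemma \ref{Lb}, since every filter $F'$ admitted there has Bayes risk at most $\tr(\sA^2\Phi)+\tr(F'pF'^*)$. That lemma and \eqref{cap} give $\|F-\lambda_N\|_\HS=O(1)$ and, for $f$ in the range of $\Phi$,
\begin{equation}\label{linrisk}
\E_f\|\hat f-f\|^2=\|\sA f\|^2+n\int_0^1\lambda^2-\kb+o(1).
\end{equation}

We need two more properties:
\begin{equation}\label{two}
\tr(\sA^2\Phi)=\mu^2r+o(\sqrt n),\qquad \Phi\le p/\eta_N .
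\end{equation}
The representation of $v$ as a maximum gives $v(c\sA)\ge v(\sA)-(c^2-1)\tr(\sA^2\Phi)$. For $c^2=1\pm\delta/\sqrt n$, Lemma \ref{Lb} and Taylor's formula give $v(c\sA)=v(\sA)-(c^2-1)\mu^2r+O(\delta^2)+o(1)$. Letting $\delta\to0$ proves the first property. For the second, let $g$ be an eigenvector of $p^{-1/2}\Phi p^{-1/2}$ with eigenvalue $c>0$. Then $f=p^{1/2}g$ is in the range of $\Phi$ and $\bar Ff=f/(1+c)$. As $\|\bar Ff\|=\|\sA f\|\ge\eta_N\|f\|$, we get $c\le1/\eta_N$.

\medskip\noindent\emph{2. Reweighting the prior.}
Divide $\Omega$ into equal rectangles $\Omega_i=I_i\times J_i$ by a grid. Extend the last frequency interval to $+\infty$ and put
$$
Q_i=\bar F^*\,({\bf 1}_{J_i}(|\cdot|))_N\,{\bf 1}_{I_i}\,({\bf 1}_{J_i}(|\cdot|))_N\,\bar F,\qquad
Z_i=n^{-1/2}(\<Q_if,f\>-c_i),
$$
with the $J_i$ closed on the left. Then $\sum Q_i=\bar F^*\bar F$. By \eqref{two} we can choose $c_i=\tr(Q_i\Phi)+o(\sqrt n)$ with $\sum c_i=\mu^2r$. On the range of $\Phi$,
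\begin{equation}\label{radius}
\sum_j\varpi_j|f_j|^2\le r(f):=\mu^{-2}\|\sA f\|^2=r+\mu^{-2}\sqrt n\sum_iZ_i .
\end{equation}

Under the Gaussian prior, put $x=\E(Z|Y)$ and $v_i=2n^{-1/2}\Sigma Q_i\hat f$. The covariance of $Z$, the covariance of $x$ and the Gram matrix of the $v_i$ converge to the diagonal matrices with entries
$$
\Gamma_{0,i}=2\int_{\Omega_i}m^2\lambda^2,\qquad \Gamma_{1,i}=2\int_{\Omega_i}m^2\lambda^4,\qquad \Gamma_{2,i}=4\int_{\Omega_i}m^3\lambda^4 ,
$$
and ${\rm Cov}(Z|Y)\to\Gamma_0-\Gamma_1$. For the random matrices the convergence is in probability. Indeed, their entries have variances $O(1/n)$, and all the means are normalized traces in which $F$ may be replaced by $\lambda_N$. In Lemma \ref{Ltr}, the operators $\bar F\Phi\bar F^*=\bar F\Sigma$, $\bar F\Sigma\bar F^*$ and $\bar F\Sigma^2\bar F^*$ then correspond to $p\beta\lambda$, $p\beta^2\lambda$ and $p^2\beta^2\lambda^2$, and the covariance of $\bar F\hat f$ corresponds to $p\beta\lambda^2$.

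Let $\varphi_\Gamma$ denote the ${\cal N}(0,\Gamma)$ density. Let $h$ be a compactly supported measure with $\int\varphi_{\Gamma_0}dh=1$, and let $h_n$ be its convolution with the uniform density on the cube with sides $[-1/n,0]$. Our prior is
$$
\varrho(df)\propto h_n(Z(f))\,{\cal N}(0,\Phi)(df).
$$
By Lemma \ref{Lq}, the normalizing constant tends to one, the law of $Z$ under $\varrho$ tends to $\varphi_{\Gamma_0}h$, and $x$ is asymptotically ${\cal N}(0,\Gamma_1)$ under the Gaussian prior. The Bayes risk for $\varrho$ equals $\E_\varrho\|\hat f-f\|^2-\Delta_n$, where
$$
\Delta_n=\E_\varrho\|\E_\varrho(f|Y)-\hat f\|^2=\frac1{\E h_n(Z)}\,\E\frac{\|\E(h_n(Z)(f-\hat f)|Y)\|^2}{\E(h_n(Z)|Y)} .
$$
On the right, expectations refer to the Gaussian prior. Apply Lemma \ref{Lq} conditionally on $Y$. By its part (i) the last ratio is bounded. By part (ii), with ${\sf h}=h*\varphi_{\Gamma_0-\Gamma_1}$,
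\begin{equation}\label{regret}
\Delta_n\to\Delta=\int\sum_i\Gamma_{2,i}\,(\partial_i\ln{\sf h})^2\,{\sf h}\,\varphi_{\Gamma_1}\,dx .
\end{equation}

\medskip\noindent\emph{3. Choice of $h$.}
Define diagonal matrices $\bm,\bD$ and a vector $\tilde e$ by
$$
\bm_i=\frac{\Gamma_{2,i}}{2\Gamma_{1,i}},\qquad \lambda_i^2=\frac{\Gamma_{1,i}}{\Gamma_{0,i}},\qquad
\bD_i=2\bm_i(1-\lambda_i^2),\qquad \tilde e_i^2=\frac{\Gamma_{0,i}}{2\bm_i\lambda_i^2},
$$
with $\tilde e_i>0$, and let $e=\tilde e/|\tilde e|$. The numbers $\bm_i$ and $\lambda_i^2$ are weighted averages of $m$ and $\lambda^2$ over $\Omega_i$, comparable to their maxima there. Thus, as the mesh tends to zero, $|\tilde e|^2\to1/(k+1)$ and $\sum e_i^2\delta_{(\bm_i,\bD_i)}$ tends to the law of $(m,D)$ under $\nu$.

Put $z_i=Z_i/\tilde e_i$ and $X_i=x_i/(\lambda_i^2\tilde e_i)$. In the Gaussian limit, $z\sim{\cal N}(0,2\bm-\bD)$ and $X=z+W$, with $W\sim{\cal N}(0,\bD)$ independent of $z$. By choosing $h$ we can give $z$ any compactly supported law. Then ${\sf h}$ is the ratio of the new density of $X$ to $\varphi_{2\bm}$, and \eqref{regret} becomes
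$$
\Delta=\E\,\big|\E(X-2\bm\bD^{-1}W\,|\,X)\big|^2
$$
under the new law. Given $\bC\ge\bD$, let $z$ be ${\cal N}(0,\bC-\bD)$ conditioned on a large ball. As its radius grows, the Cauchy--Schwarz inequality and dominated convergence give
$$
\Delta\to\cI(\bC):=\tr\big((\bC-2\bm)\bC^{-1}(\bC-2\bm)\big).
$$

For Theorem \ref{T3}, take $\bC$ from Lemma \ref{Lm}(i). Then $h$ is carried by the hyperplane $\sum Z_i=\<\tilde e,z\>=0$, so $-C/n\le\sum Z_i\le0$ under $\varrho$. By \eqref{radius}, the prior is carried by the ellipsoid of radius $r$. By \eqref{linrisk}, its Bayes risk is $R^*-\kb-\Delta+o(1)$. Here $\Delta$ can be made arbitrarily close to $\kappa_-$.

For Theorem \ref{T2}, note that $r(f)/r\to1$ uniformly on the support of $\varrho$. Pinsker's bound at the radius $r(f)$ is
$$
R^*\big(r(f)/r\big)^{1/(2k+1)}=R^*+\sqrt n\sum_iZ_i-(k+1)\Big(\sum_iZ_i\Big)^2+o(1).
$$
By \eqref{linrisk}, the Bayes risk exceeds the $\varrho$-average of this bound by $(k+1)\E\<\tilde e,z\>^2-\Delta-\kb+o(1)$. Fix $\delta\in(0,1)$, take the mesh so small that $(k+1)|\tilde e|^2\ge1-\delta^2$, and take $\bC$ from Lemma \ref{Lm}(ii). For a fine mesh and a large ball, the limit of the excess is at least $\kappa_+-\kb-C\delta$.

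\medskip\noindent\emph{4. Return to the diffusion.}
To $f$ we attach the drift $S_f=S^\circ+\sigma f{\bf 1}_{[a,b]}$. Since $h_n\le n^C$, the bound on $\Phi$ in \eqref{two} shows that $\max_j|f_j|\le\eta_N^{-1/2}\ln T$ w.o.p.\ under $\varrho$. For such $f$,
$$
\sup_{a\le x\le b}\Big|\int_a^x\sigma f\Big|\le C\sigma\eta_N^{-1/2}\ln^2T=o(\epsilon_T),
$$
so $q_{S_f}=q_{S^\circ}(1+o(\epsilon_T))$. As $n\epsilon_T\to0$, replacing $\sigma^2$ by $\sigma_T^2(S_f)$ changes the average of Pinsker's bound by $o(\sigma^2)$. Also, by \eqref{lt}, w.o.p.\ $\ell_T<\sH:=(1+\epsilon_T)Tq_{S^\circ}=1/(\sigma^2p)$ on $[a,b]$.

Stop the path at the first time $\tau\le T$ at which $\ell_\tau$ reaches $\sH$ somewhere on $[a,b]$, with $\tau=T$ if there is none. Add an observation of $\sigma f\sqrt{\sH-\ell_\tau}$ in independent standard white noise. By Girsanov's theorem, the likelihood ratio of this enlarged experiment with respect to $f=0$ is $\exp(U(f)-\frac12\<f,f/p\>)$, with $U$ linear in $f$. It has mean one for every trigonometric polynomial $f$, so $U$ is Gaussian. Hence the enlarged experiment has the same Bayes risks as the Gaussian model.

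Any estimator can be projected onto a fixed ball containing the restrictions to $[a,b]$ of the drifts considered, and then replaced by $S_0$ on $\{\tau<T\}$. This makes it an estimator in the enlarged experiment and raises its Bayes risk by at most $o(\sigma^2)$. Therefore a bound $c$ on $\cE_T(\hat S;k,r)$, or on its supremum over $[r_1,r_2]$, implies the bound $c+o(1)$ on the corresponding Bayes excess of part 3. Both lower bounds follow. \qed

\appendix
\section{Appendix}
\subsection{Proof of Proposition \ref{P1}}

We first show that, uniformly over the class and for $t\ge1$,
\begin{equation}\label{lt}
\Big\|\sup_{a\le x\le b}|\ell_t(x)-tq_S(x)|\Big\|_{L^P}\le C_P\sqrt t .
\end{equation}
Let $u_x'(y)=2q_S(x)\big({\bf 1}_{y>x}-\int_{-\infty}^yq_S\big)/q_S(y)$. The sign condition on $S$ gives $|u_x'|\le C$ and $|u'_x-u'_{x'}|\le C(|x-x'|+{\bf 1}_{[x,x']})$. The It\^o--Tanaka formula \cite[Ch.~VI]{RY} reads
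$$
\ell_t(x)-tq_S(x)=u_x(y_t)-u_x(y_0)-\int_0^tu_x'(y_s)\,dw_s .
$$
Since $yS(y)\le C$, we have $\|y_t\|_{L^P}\le C\sqrt t$. The Burkholder--Davis--Gundy inequality bounds the left side by $C\sqrt t$ in $L^P$. In particular, $\|\int_x^{x'}\ell_t\|_{L^P}\le Ct|x-x'|$. The same inequality now bounds the increment between $x$ and $x'$ by $C\sqrt{t|x-x'|}$. Kolmogorov's criterion gives \eqref{lt}.

By \eqref{lt}, w.o.p.\ for all $i$ and all $x\in[a,b]$,
$$
\ell_{t_{i+1}}(x)-\ell_{t_i}(x)\ge\sH_i(x),\qquad \Big|\frac{\sH_i(x)}{t_iq_S(x)}-1\Big|\le2T^{1/20}t_i^{-1/2}.
$$
On this event $\int\Psi_t(x)\,d_t\ell_t(x)=1$ and $\int\Psi_t^2(x)\,d_t\ell_t(x)=V(x)=\sigma^2p_S(x)(1+O(T^{-9/20}))$.

Set $\Psi_t$ to zero on each stage for which the second inequality fails somewhere; this keeps it predictable. Redefine $V=\int\Psi_t^2d_t\ell_t$, $\<\xi,g\>=\int g(y_t)\Psi_t(y_t)dw_t$ and $Y=f+\xi$. By the occupation formula, nothing changes on the above event. Moreover, $\<\xi,g\>$ has quadratic variation $\<g,Vg\>$, and always $V\le V^*:=(1+CT^{-9/20})\sigma^2p_S$.

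Given the path, let $\zeta$ be a centred Gaussian noise with covariance $V^*-V$. The exponential martingale shows that $\xi+\zeta$ is exactly Gaussian with covariance $V^*$. Define $\cW^*$ from $(\xi+\zeta,V^*)$ in the same way as $\cW$. Then
$$
\cW^*-\cW=\<v+2Q^{\rm s}\xi,\zeta\>+\<Q\zeta,\zeta\>-\tr(Q(V^*-V)).
$$
This difference is conditionally centred, with second moment $o(\sigma^2\|v\|^2+\sigma^4\|Q\|_\HS^2)$. The claims follow from Jensen's inequality and the moments of Gaussian quadratic forms. \qed

\subsection{Proof of Proposition \ref{P2}}

We prove the following lemma at the same time.

\begin{lemma}\label{Lb}
Let $c_N\to1$, and let $\sA$ be the multiplier with entries $c_N\max(\omega_N^{-k}\varpi_j^{1/2},\eta_N)$. Let $v(\sA)$ be the infimum of $\tr(FpF^*)$ over the $F$ such that $\|\bar Ff\|\le\|\sA f\|$ for all trigonometric polynomials of degree at most $N^2$. Then
$$
v(\sA)=\tr(I-\sA)_+^2-\kb+o(1),
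$$
and every minimizer satisfies $\|F-(I-\sA)_+\|_\HS=O(1)$.
\end{lemma}

\noindent\emph{1. An a priori bound.}
Let $\sL=(I-\sA)_+$ and $\sB=I-\sL$, with entries ${\sf l}_j$ and ${\sf b}_j$, and let ${\sf w}=(\sB\sL)^{1/2}$. Write $F=\sL+X\sB^{1/2}$. Then
\begin{equation}\label{J}
\cJ_N(X):=\tr(FpF^*)-\tr\sL^2=\tr(Ep)+2\tr(XR)+\|X\sB^{1/2}p^{1/2}\|_\HS^2,
\end{equation}
where $E={\sf w}X\sL^{1/2}+\sL^{1/2}X^*{\sf w}$ and $R=\sB^{1/2}p\sL-\sL^{1/2}p\,{\sf w}$. The constraint at $f=\sL^{1/2}\sB^{-1/2}g$ says that $\<Eg,g\>\ge\|X\sL^{1/2}g\|^2$. Hence $E\ge0$ and
\begin{equation}\label{coerc}
\cJ_N(X)\ge(\min p)\|X\|_\HS^2-2\|X\|_\HS\|R\|_\HS .
\end{equation}
The matrix of $p$ has entries $\hat p_{j-l}$, where $\hat p_j=(p(a)-p(b))/(2\pi{\rm i}j)+o(1/j)$. Further,
$$
R_{jl}=\hat p_{j-l}\sqrt{{\sf l}_l}\,\big(\sqrt{{\sf b}_j{\sf l}_l}-\sqrt{{\sf l}_j{\sf b}_l}\big),\qquad
|R_{jl}|\le2|\hat p_{j-l}|\,\big|\sqrt{{\sf b}_j}-\sqrt{{\sf b}_l}\big| .
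$$
The inequality holds because ${\sf b}_j{\sf l}_l-{\sf l}_j{\sf b}_l={\sf b}_j-{\sf b}_l$ and the sum of the two roots is at least $\sqrt{{\sf l}_l\max({\sf b}_j,{\sf b}_l)}$. Now $\sqrt{{\sf b}_j}$ is a uniformly Lipschitz function of $\sqrt{|j|/N}$. With $u=j/N$ and $u'=l/N$ we obtain
\begin{equation}\label{dom}
N|R_{jl}|\le C\,{\bf 1}_{|u'|\le2}\min\{(|u|+|u'|)^{-1/2},|u|^{-1}\},\qquad R_{jj}=0 .
\end{equation}
This bound is square integrable, so $\|R\|_\HS=O(1)$. Since $X=0$ is allowed, \eqref{coerc} proves the last claim of the lemma.

\medskip\noindent\emph{2. The limit problem.}
Identify $\phi_j$ with $\sqrt N$ times the indicator of the interval of length $1/N$ centred at $j/N$. This embeds $L_2[a,b]$ isometrically in the real Hilbert space of functions $\psi\in L_2(\mathbb R)$ with $\psi(-u)=\overline{\psi(u)}$. Extend operators by zero. For smooth compactly supported $\psi$ we have $\psi^N\to\psi$, and Poisson's formula gives
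$$
\psi^N(a+xd/N)=\sqrt{N/d}\,\sum_l\check\psi(x+lN),\qquad \check\psi(x)=\int\psi(u)e^{2\pi{\rm i}ux}du .
$$
Let $p_\infty$ multiply $\check\psi$ by $p(a){\bf 1}_{x>0}+p(b){\bf 1}_{x<0}$. Every power of $p$ converges weakly to the same power of $p_\infty$, hence also strongly. By \eqref{dom} and dominated convergence, $R$ converges in Hilbert--Schmidt norm.

Define $\cJ_\infty$ by the right side of \eqref{J}, with $\beta,\lambda,p_\infty$ in place of $\sB,\sL,p$. Call a Hilbert--Schmidt operator $X$ \emph{admissible} if the corresponding $E$ is nonnegative and of trace class, and $\|\beta\psi-X\beta^{1/2}\psi\|\le\|\alpha\psi\|$ for compactly supported $\psi$. Let $-\kappa\le0$ be the infimum of $\cJ_\infty$ over admissible $X$. It depends only on $k,p(a),p(b)$.

Near-minimizers $X_N$ are bounded by \eqref{coerc}, so they have weak limit points. Along a weakly convergent subsequence the constraint is preserved and the middle term of \eqref{J} converges. The other two terms are lower semicontinuous, the first by Fatou's lemma since $E\ge0$. Thus
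\begin{equation}\label{lsc}
\liminf\big(v(\sA)-\tr\sL^2\big)\ge-\kappa .
\end{equation}

\medskip\noindent\emph{3. Finite rank approximation.}
We modify an admissible $X$ four times. Each change keeps it admissible and is arbitrarily small, for $X$ in Hilbert--Schmidt norm and for $E$ in trace norm. So $\cJ_\infty$ changes arbitrarily little.

Let $P_1,P_2$ be the indicators of $\{\delta<|u|<1-\delta\}$ and $\{1+\delta<|u|<1/\delta\}$. First replace $X$ by $(P_1+P_2)X(P_1+P_2)$, with $\delta$ small. Now $\Theta=X\beta^{1/2}\alpha^{-1}$ is Hilbert--Schmidt, the constraint reads $\|\beta/\alpha-\Theta\|\le1$, and $E=\sqrt{\beta\lambda}\,(\Theta+\Theta^*)\sqrt{\beta\lambda}$. In particular, $P_1(\Theta+\Theta^*)P_1$ is of trace class.

Let $\Pi_1\le P_1$ and $\Pi_2\le P_2$ be large finite rank projections whose ranges consist of profiles supported in the respective open sets. Since $\beta/\alpha=1$ on $|u|<1$, the projection $\Pi=\Pi_1+P_2$ commutes with $\beta/\alpha$. So, second, we may replace $\Theta$ by $\Pi\Theta\Pi$. Third, replace $\Theta$ by $(1-\delta')\Theta+\delta'\Pi_1$. The norm of $\beta/\alpha-\Theta$ on the range of $\Pi$ is now at most $1-\delta'+\delta'(1+\delta)^{-k}<1$. Fourth, compress $\Theta$ by $\Pi_1+\Pi_2$, with $\Pi_2$ so large that this norm stays below one.

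Now $\Theta$ is a finite sum of terms $\<\cdot,\psi\>\tilde\psi$. Replace them by $\<\cdot,\psi^N\>\tilde\psi^N$ to get $\Theta_N$, which tends to $\Theta$ in norm. Put $F_N=\lambda_N+\Theta_N\alpha_N$, so that $\bar F_N=((\beta/\alpha)_N-\Theta_N)\alpha_N$. Consider the span of the $\psi^N$ with $\psi$ in the range of $\Pi_1$ and of the frequencies $1+\delta<|j|/N<1/\delta$. It reduces $(\beta/\alpha)_N-\Theta_N$. On this span the norm is at most $1-c$ for large $N$, and on its complement the operator equals $(\beta/\alpha)_N$. This proves \eqref{bias}. In the same way, $\sL+\Theta_N\sA$ satisfies the constraint of the lemma. For both filters, the change in $\tr(FpF^*)$ caused by $\Theta_N$ tends to
$$
2\tr(\Theta\alpha p_\infty\lambda)+\|\Theta\alpha p_\infty^{1/2}\|_\HS^2=\cJ_\infty(X).
$$
With \eqref{lsc}, we get $v(\sA)-\tr\sL^2\to-\kappa$, and $\kappa<\infty$ by \eqref{coerc}. For $c_N=1$, the infimum in \eqref{kb} lies between $v(\sA)$ and $\tr(F_NpF_N^*)$. By \eqref{cap}, the limit $\kb$ exists and equals $\kappa$, and \eqref{var} holds.

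\medskip\noindent\emph{4. The sign of $\kb$.}
If $p(a)=p(b)$, the limit of $R$ is zero, so $\cJ_\infty\ge0$ and $\kb=0$. Otherwise $\beta p_\infty\lambda-\lambda p_\infty\beta$ has the kernel $(p(a)-p(b))(\beta(u)-\beta(u'))/(2\pi{\rm i}(u-u'))$, which does not vanish on $(-1,1)^2$. So there is an antisymmetric finite rank operator $O$ on $L_2(-1,1)$ with $\tr(O\beta p_\infty\lambda)>0$. The admissible choice $X=(I-e^{tO})\beta^{1/2}$ gives $\cJ_\infty=-2t\tr(O\beta p_\infty\lambda)+O(t^2)<0$ for small $t>0$. \qed

\subsection{Proof of Proposition \ref{P3}}

\begin{lemma}\label{Lm}
Let $0<\bD<2\bm$ be diagonal matrices and let $e$ be a unit vector. Let $\kappa'_\pm$ be given by \eqref{kp}--\eqref{km} when $(m,D)$ has the law $\sum e_i^2\delta_{(\bm_i,\bD_i)}$.

(i) There are $\bC\ge\bD$ with $\bC e=\bD e$, and a matrix $K$ isometric on $e^\perp$, such that $\cI(\bC)=\kappa'_-$ and $\cF(I-K)=-\kappa'_-$.

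(ii) There is a matrix $K$ isometric on $e^\perp$, with $Ke=0$ and $\cF(I-K)=\kappa'_+$. For each $\delta\in(0,1)$ there is $\bC\ge\bD$ with
$$
(1-\delta^2)\<e,(\bC-\bD)e\>-\cI(\bC)\ge\kappa'_+-4\delta\|\bm\| .
$$
\end{lemma}

\begin{proof}
We have
$$
\cF(I-K)=\tr((K^*K-I)\bD)+4\tr((I-K)\bm),\qquad \cI(\bC)=\tr\bC+4\tr(\bm\bC^{-1}\bm)-4\tr\bm .
$$
Let $\Pi=I-we^*$ with $\<e,w\>=1$, and $G=(\Pi\bm^2\Pi^*)^{1/2}$. The identity $\int_0^\infty\ln\frac{t^2+x^2}{t^2+x'^2}dt=\pi(x-x')$, for $x,x'\ge0$, and the determinant of the rank two perturbation $\bm\Pi^*\Pi\bm$ of $\bm^2$ give
\begin{equation}\label{det}
\tr G-\tr\bm=\frac1\pi\int_0^\infty\ln\big(\<e,\theta_tw\>^2+\<e,(I-\theta_t)e\>\<w,\theta_tw\>\big)dt,
\end{equation}
where $\theta_t=t^2(t^2+\bm^2)^{-1}$. Let $G^+$ be the inverse of $G$ on its range $e^\perp$.

(i) Take $w=\bD e/\<e,\bD e\>$ and $\bC=\<e,\bD e\>ww^*+2G$. Then $\bC e=\bD e$ and $\bC-\bD=2G-\Pi\bD$. The matrix $\Pi\bD$ is symmetric and nonnegative, and its square is $\Pi\bD^2\Pi^*\le4G^2$. As the square root is operator monotone, $\bC\ge\bD$. One checks that $\bC^{-1}=ee^*/\<e,\bD e\>+\frac12\Pi^*G^+\Pi$. By \eqref{det},
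$$
\cI(\bC)=\frac{|\bD e|^2+4|\bm e|^2}{\<e,\bD e\>}+4\tr G-4\tr\bm=\kappa'_- .
$$
Put $K=2\bm\bC^{-1}$. For $z\perp e$ we have $|Kz|=|\bm\Pi^*G^+z|=|z|$. Since $\bC-\bD$ is supported on $e^\perp$, we may replace $\bD$ by $\bC$ in $\cF(I-K)$. This gives $-\cI(\bC)$.

(ii) Take $w=e$ and the polar decomposition $\bm\Pi=KG$, with $K^*K=\Pi$. Then $\cF(I-K)=-\<e,\bD e\>+4\tr\bm-4\tr G=\kappa'_+$ by \eqref{det}. Next put
$$
\Pi_\delta=\Pi+\delta ee^*,\qquad G_\delta=(\Pi_\delta\bm^2\Pi_\delta)^{1/2},\qquad \bC=2\Pi_\delta^{-1}G_\delta\Pi_\delta^{-1}.
$$
Since $(\Pi_\delta\bm\Pi_\delta)^2\le G_\delta^2$, we have $\bC\ge2\bm$. The left side of the claimed inequality equals $4\tr\bm-4\tr G_\delta-(1-\delta^2)\<e,\bD e\>$. Finally, $\tr G_\delta\le\tr G+\delta\|\bm\|$ by the triangle inequality for the trace norm.
\end{proof}

Suppose that the laws in the lemma have uniformly bounded supports and tend to the law of $(m,D)$ under $\nu$. Then $\kappa'_\pm\to\kappa_\pm$, because the integrands are dominated by $C(1+|\ln t|)$ for $t\le1$ and by $C/t^2$ for $t\ge1$. In (i) we have $\bC^{-1}\ge ee^*/\<e,\bD e\>$, which yields $\kappa_-\ge\nu((2m-D)^2)/\nu(D)>0$. The inequality $-\ln x\ge1-x$ yields $\kappa_+\ge\nu(2m-D)>0$.

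To prove the proposition, take a fine grid $(\Omega_i)$ and the span of the functions $\beta{\bf 1}_{\Omega_i}$. In the basis formed by these functions, normalized, $\bm$ and $\bD$ are diagonal. Their entries are the $\nu$-averages of $m$ and $D$ over the cells, and $g_0$ has coordinates $e_i=\nu(\Omega_i)^{1/2}$. Take $K$ from the lemma and $H=I-(1-\delta)K$ with $\delta$ small. Write $H$ in an orthonormal basis $g_0,g_1,\dots,g_M$ of the span. All the claims hold, except that $g_1,\dots,g_M$ are not symbols. Symbols are dense for $[\cdot,\cdot]$, so those orthogonal to $g_0$ are dense in $g_0^\perp$. We can therefore replace $g_1,\dots,g_M$ by nearby orthonormal symbols orthogonal to $g_0$, keeping the matrix $H$. This changes $\cF(H)$ arbitrarily little. \qed

\subsection{Traces and Gaussian quadratic forms}

The first lemma is a form of Szeg\H{o}'s limit theorem.

\begin{lemma}\label{Ltr}
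Let $G$ be a finite product of bounded functions $\vartheta(x)$ and multipliers $\psi_N$. Assume that each $\psi$ is even, bounded, piecewise continuous and constant near infinity, and that at least one has compact support. If $g(x,u)$ is the product of these functions, then $(2N)^{-1}\tr G\to d^{-1}\int_a^b\int_0^\infty g\,du\,dx$.
\end{lemma}

\begin{proof}
By linearity we may assume that every $\psi$ has compact support. With one multiplier the trace is a Riemann sum. In general,
$$
\|\vartheta\psi_N-\psi_N\vartheta\|_\HS^2=d^{-1}\sum_l|\vartheta_l|^2\sum_j|\psi((j+l)/N)-\psi(j/N)|^2=o(N)
$$
by dominated convergence. Any other multiplier has Hilbert--Schmidt norm $O(\sqrt N)$. So reordering the factors changes the trace by $o(N)$.
\end{proof}

\begin{lemma}\label{Lq}
For each $n$ let $f\sim{\cal N}(\hat f,\Sigma)$ in a Euclidean space, and let $Z_i=n^{-1/2}(\<Q_if,f\>-c_i)$ for a fixed number of symmetric $Q_i$. Assume that $\|\Sigma^{1/2}Q_i\Sigma^{1/2}\|\le C$ and that the matrix $n^{-1}\tr(Q_i\Sigma Q_l\Sigma)$ has a positive definite limit. Let the functions $h_n\ge0$ have a common compact support, and let $h_n(z)dz\to h$ weakly.

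(i) For large $n$, uniformly in $\hat f$, we have $\|\E h_n(Z)(f-\hat f)\|^2\le C\|\Sigma\|\,\E h_n(Z)$.

(ii) If $\E Z\to x$ and ${\rm Cov}\,Z\to\Gamma$, then $Z$ tends in law to ${\cal N}(x,\Gamma)$ and $\E h_n(Z)\to{\sf h}(x)$, where ${\sf h}=h*\varphi_\Gamma$. If also $\|\Sigma\|\le C$, then
$$
\Big\|\E h_n(Z)(f-\hat f)-2n^{-1/2}\sum_i\partial_i{\sf h}(x)\,\Sigma Q_i\hat f\Big\|\to0 .
$$
\end{lemma}

\begin{proof}
Write $f=\hat f+\Sigma^{1/2}\zeta$ with $\zeta$ standard normal, and put
$$
O_t=n^{-1/2}\sum t_i\Sigma^{1/2}Q_i\Sigma^{1/2},\qquad w_t=2n^{-1/2}\sum t_i\Sigma^{1/2}Q_i\hat f .
$$
Gaussian integration gives
$$
\phi(t):=\E e^{{\rm i}\<t,Z\>}=\frac{\exp\big({\rm i}\<t,\E Z\>-{\rm i}\tr O_t-\frac12w_t^*(I-2{\rm i}O_t)^{-1}w_t\big)}{\det(I-2{\rm i}O_t)^{1/2}}
$$
and $\E e^{{\rm i}\<t,Z\>}\zeta={\rm i}\phi(t)(I-2{\rm i}O_t)^{-1}w_t$. We have $\|O_t\|\le C|t|/\sqrt n$ and $\|O_t\|_\HS\ge c|t|$. By concavity of the logarithm,
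$$
|\phi(t)|\le\det(I+4O_t^2)^{-1/4}\le(1+|t|^2/n)^{-c'n}\le C_P(1+|t|)^{-P}
$$
for every $P$ and large $n$. In (ii) we have $\|w_t\|\le C|t|$, and $\phi$ tends to the Gaussian characteristic function. Fourier inversion and dominated convergence prove (ii).

The bound on $\phi$ also shows that the density of $Z$ is bounded uniformly in $\hat f$. So $\E h_n(Z)\le C$ for every mean, and shifting the mean gives $\E h_n(Z)e^{\<v,f-\hat f\>}\le Ce^{\|\Sigma\|\|v\|^2/2}$. Apply Jensen's inequality under the law weighted by $h_n(Z)$, and optimize over $v$:
$$
\frac{\|\E h_n(Z)(f-\hat f)\|^2}{\E h_n(Z)}\le2\|\Sigma\|\,\E h_n(Z)\,\ln\frac C{\E h_n(Z)}\le C'\|\Sigma\| .
$$
This is (i).
\end{proof}

\end{document}
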